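\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{S}^{\textsc{b}}}
\newcommand{\arcs}{\mathcal{A}}
\newcommand{\Barcs}{\mathcal{A}^{\textsc{b}}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\BFan}{\mathcal{F}^{\textsc{b}}}
\newcommand{\shard}{\mathsf{S}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\walls}{walls}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{\underline{#1.}}}

\title{Shard polytopes via running maxima and minima}
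\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Padrol, V.~Pilaud and J.~Ritter realized all quotient fans of the weak orders of types~$A$ and~$B$ by Minkowski sums of shard polytopes. We give a short proof of their theorem. We maximize a linear functional over a shard polytope by comparing two sequences of running maxima and minima, computed from the two ends of the arc. A tie between these sequences exhibits a forcing shard, which settles type~$A$. Type~$B$ then follows from one inequality between the two sequences at the origin.
\end{abstract}

\maketitle

\section*{Introduction}

\para{Context}
A lattice congruence~$\equiv$ of the weak order of a finite Coxeter group groups the chambers of the Coxeter fan into classes. By a theorem of N.~Reading~\cite{Rea05}, the unions of these classes are the chambers of a coarser fan, the \defn{quotient fan} of~$\equiv$. For the symmetric group~$\fS_n$, V.~Pilaud and F.~Santos~\cite{PS19} proved that this fan is always polytopal, by choosing suitable heights for its rays. A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR23} then built it from Minkowski sums of \defn{shard polytopes}, and did the same for the group~$\fB_n$ of signed permutations. This note gives a new proof of their theorem, in both types, for the same polytopes and for arbitrary positive coefficients.

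\para{Shard polytopes}
The walls of a quotient fan~$\Fan_\equiv$ of~$\fS_n$ are covered by cones~$\shard(\alpha)$, called \defn{shards}, indexed by a set~$\arcs_\equiv$ of \defn{arcs} which is closed under a relation called \defn{forcing}. Each arc~$\alpha$ also has a shard polytope~$\SP(\alpha)$. All definitions are recalled in Section~\ref{sec:prelimA}. We write~$\walls(\sP)$ for the union of the walls of the normal fan of a polytope~$\sP$. The type~$A$ statements are the following.

\begin{proposition}[{\cite[Prop.~2]{PPR23}}, see Section~\ref{subsec:proofA}]
\label{prop:A}
Every arc~$\alpha$ satisfies
\[
\shard(\alpha) \subseteq \walls(\SP(\alpha)) \subseteq \bigcup_{\alpha' \text{ forces } \alpha} \shard(\alpha').
\]
\end{proposition}

\begin{corollary}[{\cite[Coro.~3]{PPR23}}, see Section~\ref{subsec:proofA}]
\label{coro:A}
Let~$\equiv$ be a lattice congruence of the weak order on~$\fS_n$, and let~$s_\alpha > 0$ for~$\alpha \in \arcs_\equiv$. Then the polytope~$\sum_{\alpha \in \arcs_\equiv} s_\alpha \, \SP(\alpha)$ has normal fan~$\Fan_\equiv$.
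\end{corollary}

\para{Type~$B$ quotientopes}
In type~$B$, arcs are replaced by centrally symmetric \defn{$B$-arcs}, whose shard polytopes are projections of those of type~$A$. The statements take the same form.

\begin{proposition}[{\cite[Prop.~11]{PPR23}}, see Section~\ref{subsec:proofB}]
\label{prop:B}
Every $B$-arc~$\beta$ satisfies
\[
\shard(\beta) \subseteq \walls(\SP(\beta)) \subseteq \bigcup_{\beta' \text{ forces } \beta} \shard(\beta').
\]
\end{proposition}

\begin{corollary}[{\cite[Coro.~12]{PPR23}}, see Section~\ref{subsec:proofB}]
\label{coro:B}
Let~$\equiv$ be a lattice congruence of the weak order on~$\fB_n$, and let~$s_\beta > 0$ for~$\beta \in \Barcs_\equiv$. Then the polytope~$\sum_{\beta \in \Barcs_\equiv} s_\beta \, \SP(\beta)$ has normal fan~$\BFan_\equiv$.
\end{corollary}

\para{Running maxima and minima}
The difficulty lies in the right inclusions of Propositions~\ref{prop:A} and~\ref{prop:B}. In type~$A$, the proof of~\cite{PPR23} classifies the edges of~$\SP(\alpha)$ through a six-case lemma, and then treats four kinds of edges. Type~$B$ does not follow by projection, because forcing among $B$-arcs is more restrictive than forcing among their constituent arcs. To exclude the unwanted walls, \cite{PPR23} determines the vertices of the singular shard polytopes and the normal cones of the vertices and edges in type~$A$, and then examines four configurations of overlapped arcs, each with two subcases.

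We need no description of faces. Given a direction~$t$, we scan its coordinates along the arc, taking a maximum at each point below the arc and a minimum at each point above it. Scanning from the left and from the right gives two sequences~$\ell$ and~$r$. If~$t$ lies on a wall, these sequences tie at some value~$c$, and the two nearest coordinates of~$t$ equal to~$c$ are the endpoints of a forcing arc (Lemmas~\ref{lem:thresholds} and~\ref{lem:tie}). In type~$B$, a tie across the origin has~$c \ge 0$ (Lemma~\ref{lem:origin}), and this sign is the extra condition required by type~$B$ forcing. The only results that we quote are the descriptions of lattice congruences by shards (Theorems~\ref{thm:fanA} and~\ref{thm:fanB}). They do not involve polytopes, and are also the starting point of~\cite{PPR23}.

\para{Related work}
The polytopes, the statements above, their easy left inclusions, and the passage from the propositions to the corollaries are all due to~\cite{PPR23}. Type~$A$ shard polytopes have since been identified with order polytopes of fences by L.~Ferroni, A.~Morales and G.~Panova~\cite{FMP25}, and with Harder--Narasimhan polytopes of modules over a gentle algebra in~\cite[Thm.~5.11]{ABD+26}. These identifications open other routes to Proposition~\ref{prop:A}, through the faces of order polytopes or through stability of modules~\cite{AHI+22, DST23}. We use neither, and we know of no other proof of Proposition~\ref{prop:B} than the original one. The computation in Lemma~\ref{lem:thresholds} is the classical forward--backward dynamic programming on a chain with two states, in the manner of~\cite{Vit67}, familiar from the exercise of buying and selling a stock at the best times. Our contribution is to read the shards and the forcing relations of both types from it.

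\part{Type~$A$ shard polytopes}

\section{Preliminaries}
\label{sec:prelimA}

\subsection{Fans and polytopes}

A \defn{wall} of a fan is a cone of codimension~$1$. For a polytope~$\sP \subset \R^n$, a vector~$t$ lies in~$\walls(\sP)$ exactly when~$\langle t, \cdot \rangle$ has more than one maximizer on~$\sP$. We use two elementary facts.
\begin{enumerate}[(F1)]
\item If all~$s_i > 0$, then~$\walls(\sum_i s_i \sP_i) = \bigcup_i \walls(\sP_i)$, since maximizing faces add under Minkowski sums.
\item A complete fan is determined by the union of its walls, since its chambers are the closures of the connected components of the complement.
\end{enumerate}

\subsection{Arcs, shards, and quotient fans}

Let~$X$ be a finite totally ordered set. It is~$[n] := \{1, \dots, n\}$ in type~$A$, and will be~$[\pm n] := \{-n, \dots, -1, 1, \dots, n\}$ in type~$B$. Intervals are taken in~$X$, and~$k^-$ and~$k^+$ denote the predecessor and the successor of~$k$ in~$X$.

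An \defn{arc} $\alpha = (a,b,A,B)$ is given by~$a < b$ in~$X$ and a partition~${]a,b[} = A \sqcup B$. One draws it as a curve from~$a$ to~$b$, with~$A$ below it and~$B$ above it. Its \defn{shard} is
\[
\shard(\alpha) := \{ x \in \R^X \mid x_p \le x_a = x_b \le x_q \text{ for all } p \in A \text{ and } q \in B \},
\]
where the equality~$x_a = x_b$ is always imposed. The arcs that \defn{force}~$\alpha$ are its restrictions
\[
\alpha[i,j] := (i, j, A \cap {]i,j[}, B \cap {]i,j[}) \qquad \text{for } a \le i < j \le b,
\]
including~$\alpha$ itself. An \defn{arc ideal} is a set of arcs which contains all arcs forcing any of its members.

The weak order compares permutations by inclusion of inversion sets, and~$\sigma \in \fS_n$ labels the chamber~$x_{\sigma_1} \le \dots \le x_{\sigma_n}$ of the braid fan. We keep the lineality~$\R(1, \dots, 1)$ of all type~$A$ fans; intersecting with the hyperplane~$\sum_k x_k = 0$ gives the convention of~\cite{PPR23}.

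\begin{theorem}[\cite{Rea05, Rea15, Rea16}]
\label{thm:fanA}
The lattice congruences~$\equiv$ of the weak order on~$\fS_n$ are in bijection with the arc ideals~$\arcs_\equiv$ on~$[n]$, in such a way that the walls of the quotient fan~$\Fan_\equiv$ have union~$\bigcup_{\alpha \in \arcs_\equiv} \shard(\alpha)$.
\end{theorem}

\subsection{Definition of shard polytopes}

\begin{definition}[\cite{PPR23}]
An \defn{$\alpha$-alternating matching}, or simply a \defn{matching}, is a possibly empty set~$M = \{a_1 < b_1 < \dots < a_d < b_d\}$ with all~$a_p$ in~$\{a\} \cup A$ and all~$b_p$ in~$B \cup \{b\}$. The \defn{shard polytope}~$\SP(\alpha)$ is the convex hull of the vectors~$\chi(M) := \sum_p (e_{a_p} - e_{b_p})$ over all matchings~$M$.
\end{definition}

\section{Normal fans of shard polytopes}
\label{sec:fansA}

Fix an arc~$\alpha = (a,b,A,B)$ on~$X$ and a vector~$t \in \R^X$. The \defn{weight} of a subset of~$[a,b]$ is the sum of~$t_k$ over its elements in~$\{a\} \cup A$, minus the sum of~$t_k$ over its elements in~$B \cup \{b\}$. A matching~$M$ thus has weight~$\langle t, \chi(M) \rangle$, and we call it \defn{optimal} if no matching has larger weight.

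\subsection{Left and right thresholds}

\begin{definition}
For~$k \in {]a,b[}$, let~$u \diamond_k v$ be~$\max(u,v)$ if~$k \in A$ and~$\min(u,v)$ if~$k \in B$. The \defn{left thresholds}~$(\ell_k)_{k \in [a,b[}$ and \defn{right thresholds}~$(r_k)_{k \in ]a,b]}$ are given by
\[
\ell_a := t_a, \qquad r_b := t_b, \qquad \text{and} \qquad \ell_k := \ell_{k^-} \diamond_k t_k, \qquad r_k := r_{k^+} \diamond_k t_k \qquad \text{for } k \in {]a,b[}.
\]
\end{definition}

We say that a matching~$M$ is \defn{odd} or \defn{even at}~$k$ according to the parity of~$|M \cap [a,k]|$.

\begin{lemma}
\label{lem:thresholds}
For~$k \in {[a,b[}$, the largest weight of a matching odd at~$k$, minus the largest weight of a matching even at~$k$, equals~$\ell_k - r_{k^+}$.
\end{lemma}

\begin{proof}
Call \defn{prefix} a set whose elements, read from left to right, lie in~$\{a\} \cup A$, then in~$B \cup \{b\}$, and so on alternately. Call \defn{suffix} a set whose elements, read from right to left, lie in~$B \cup \{b\}$, then in~$\{a\} \cup A$, and so on. For~$\varepsilon \in \{0,1\}$, let~$p_k^\varepsilon$ (resp.~$q_k^\varepsilon$) be the largest weight of a prefix contained in~$[a,k]$ (resp.~a suffix contained in~$[k,b]$) whose size has parity~$\varepsilon$. We have~$p_a^0 = q_b^0 = 0$, $p_a^1 = t_a$ and~$q_b^1 = -t_b$. Depending on whether~$k$ is used or not, we get
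\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
k \in A: & p_k^0 = p_{k^-}^0, & p_k^1 = \max(p_{k^-}^1, \, p_{k^-}^0 + t_k), & q_k^1 = q_{k^+}^1, & q_k^0 = \max(q_{k^+}^0, \, q_{k^+}^1 + t_k), \\[3pt]
k \in B: & p_k^1 = p_{k^-}^1, & p_k^0 = \max(p_{k^-}^0, \, p_{k^-}^1 - t_k), & q_k^0 = q_{k^+}^0, & q_k^1 = \max(q_{k^+}^1, \, q_{k^+}^0 - t_k).
\end{array}
\]
Subtracting, we obtain~$p_k^1 - p_k^0 = \ell_k$ and~$q_k^0 - q_k^1 = r_k$ by induction. The matchings of parity~$\varepsilon$ at~$k$ are exactly the unions of a prefix in~$[a,k]$ and a suffix in~$[k^+,b]$, both of parity~$\varepsilon$. The difference that we want is therefore~$(p_k^1 + q_{k^+}^1) - (p_k^0 + q_{k^+}^0) = \ell_k - r_{k^+}$.
\end{proof}

\subsection{Ties and shards}

\begin{lemma}
\label{lem:tie}
If two distinct matchings are optimal, then there are~$a \le i < j \le b$ and~$c \in \R$ with
\begin{enumerate}[(i)]
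\item $t_i = t_j = c$, while~$t_k < c$ for~$k \in A \cap {]i,j[}$ and~$t_k > c$ for~$k \in B \cap {]i,j[}$,
\item $\ell_k = r_{k^+} = c$ for all~$k \in {[i,j[}$.
\end{enumerate}
In particular, $t \in \shard(\alpha[i,j])$.
\end{lemma}

\begin{proof}
Let~$m$ be the first element at which the two matchings differ. Their parities at~$m$ are opposite, and~$m < b$ since both have even size. By Lemma~\ref{lem:thresholds}, we have~$\ell_m = r_{m^+} =: c$.

As~$\ell_m$ is one of~$t_a, \dots, t_m$, there is a largest~$i \in [a,m]$ with~$t_i = c$. Suppose that~$k \in {]i,m]}$ and~$\ell_k = c$. Then~$\ell_{k^-} \diamond_k t_k = c \ne t_k$, so that~$\ell_{k^-} = c$, and~$t_k < c$ if~$k \in A$ while~$t_k > c$ if~$k \in B$. By descending induction, the inequalities of~(i) hold on~$]i,m]$, and~$\ell_i = c$. In the same way, there is a smallest~$j \in {]m,b]}$ with~$t_j = c$, the inequalities of~(i) hold on~$]m,j[$, and~$r_j = c$. This proves~(i). By~(i), we have~$c \diamond_k t_k = c$ for all~$k \in {]i,j[}$, so~(ii) follows from~$\ell_i = r_j = c$.
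\end{proof}

\begin{example}
For~$\alpha = (1,5,\{2,4\},\{3\})$ and~$t = (1,3,5,3,0)$, we find~$(\ell_1, \dots, \ell_4) = (1,3,3,3)$ and~$(r_2, \dots, r_5) = (3,3,3,0)$. The two sequences tie at~$k = 2$ and~$k = 3$. Accordingly, the optimal matchings are~$\{2,5\}$ and~$\{4,5\}$, and~$t$ lies in the shard of~$\alpha[2,4] = (2,4,\varnothing,\{3\})$.
\end{example}

\subsection{Quotientopes from shard polytopes}
\label{subsec:proofA}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
If~$t \in \shard(\alpha)$, then each pair of a matching satisfies~$t_{a_p} \le t_a \le t_{b_p}$, so no matching has positive weight. Hence~$\varnothing$ and~$\{a,b\}$ are both optimal. As~$0 \ne e_a - e_b$, we get~$t \in \walls(\SP(\alpha))$. Conversely, if~$t \in \walls(\SP(\alpha))$, then two distinct matchings are optimal, and Lemma~\ref{lem:tie} places~$t$ in the shard of an arc forcing~$\alpha$.
\end{proof}

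\begin{proof}[Proof of Corollary~\ref{coro:A}]
Since~$\arcs_\equiv$ is an ideal, (F1) and Proposition~\ref{prop:A} give
\[
\walls \Big( \sum_{\alpha \in \arcs_\equiv} s_\alpha \, \SP(\alpha) \Big) = \bigcup_{\alpha \in \arcs_\equiv} \walls(\SP(\alpha)) = \bigcup_{\alpha \in \arcs_\equiv} \shard(\alpha).
\]
We conclude by Theorem~\ref{thm:fanA} and~(F2).
\end{proof}

\part{Type~$B$ shard polytopes}

\section{Type~$B$ combinatorics and geometry}

From now on~$X = [\pm n]$, so that~$(-1)^+ = 1$. We set~$e_{-k} := -e_k$ in~$\R^n$, and we regard~$x \in \R^n$ as a vector of~$\R^{[\pm n]}$ by setting~$x_{-k} := -x_k$. Thus~$\langle x, e_k \rangle = x_k$ for all~$k \in [\pm n]$. The half-turn about the origin sends the arc~$\alpha = (a,b,A,B)$ to~$-\alpha := (-b,-a,-B,-A)$.

\begin{definition}
A \defn{$B$-arc} is a set~$\beta = \{-\alpha, \alpha\}$, with~$\alpha = (a,b,A,B)$, of one of three kinds:
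\begin{itemize}
\item \defn{separated}: $a$ and~$b$ have the same sign,
\item \defn{singular}: $\alpha = -\alpha$, that is, $a = -b$ and~$A = -B$,
\item \defn{overlapped}: $a < 0 < b$, and~$B \cup \{a,b\}$ contains no two opposite elements. In this case, $\alpha$ is the \defn{upper} arc of~$\beta$.
\end{itemize}
\end{definition}

The last condition says that no point is both weakly above~$\alpha$ and weakly below~$-\alpha$. In other words, these two arcs have disjoint endpoints and do not cross, and~$\alpha$ runs above~$-\alpha$. These are thus the $B$-arcs of~\cite{PPR23}.

The \defn{shard}~$\shard(\beta)$ consists of the~$x \in \R^n$ that lie in~$\shard(\alpha)$. The \defn{shard polytope}~$\SP(\beta) \subset \R^n$ is the convex hull of the vectors~$\chi(M)$ of the $\alpha$-alternating matchings, computed with~$e_{-k} = -e_k$. Neither changes when~$\alpha$ is replaced by~$-\alpha$. For the polytope, this is because~$M \mapsto -M$ exchanges the matchings of~$\alpha$ and~$-\alpha$ and preserves~$\chi$.

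\begin{definition}
\label{def:forcingB}
A $B$-arc~$\beta'$ \defn{forces} a $B$-arc~$\beta$ in the following two situations:
\begin{itemize}
\item $\beta'$ is separated or singular, and an arc of~$\beta'$ forces an arc of~$\beta$,
\item $\beta'$ and~$\beta$ are both overlapped, and the upper arc of~$\beta'$ forces the upper arc of~$\beta$.
\end{itemize}
\end{definition}

As before, a \defn{$B$-arc ideal} is a set of $B$-arcs containing all $B$-arcs forcing any of its members. The next statement is N.~Reading's description of the quotient fans~\cite{Rea04, Rea05, Rea16}. Its formulation with arcs is proved in~\cite[Prop.~4.2.42]{Rit21}, and again by E.~Barnard, N.~Reading and A.~Tharp~\cite{BRT25}.

\begin{theorem}
\label{thm:fanB}
The lattice congruences~$\equiv$ of the weak order on~$\fB_n$ are in bijection with the $B$-arc ideals~$\Barcs_\equiv$, in such a way that the walls of the quotient fan~$\BFan_\equiv$ have union~$\bigcup_{\beta \in \Barcs_\equiv} \shard(\beta)$.
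\end{theorem}

\section{Type~$B$ shard polytopes and quotientopes}

Fix~$t \in \R^n$ and a $B$-arc~$\beta = \{-\alpha, \alpha\}$, where~$\alpha = (a,b,A,B)$ is the upper arc if~$\beta$ is overlapped. We apply Section~\ref{sec:fansA} to~$\alpha$ and to~$t$, seen in~$\R^{[\pm n]}$. The weight of a matching~$M$ is still~$\langle t, \chi(M) \rangle$.

\subsection{Thresholds at the origin}

\begin{lemma}
\label{lem:origin}
We have~$\ell_{-1} + r_1 = 0$ if~$\beta$ is singular, and~$\ell_{-1} + r_1 \ge 0$ if~$\beta$ is overlapped.
\end{lemma}

\begin{proof}
Let~$m := \min(-a,b)$. We prove the same claim for~$\ell_{-k} + r_k$, by descending induction on~$k = m, \dots, 1$.

Assume that~$\beta$ is singular. Then~$\ell_{-m} + r_m = t_{-m} + t_m = 0$. For~$k < m$, one of~$\diamond_{-k}$ and~$\diamond_k$ is a maximum and the other a minimum. They are applied to opposite arguments, so they return opposite values.

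Assume that~$\beta$ is overlapped. If neither~$-k$ nor~$k$ is in~$B$, then~$\ell_{-k} + r_k \ge t_{-k} + t_k = 0$. This covers~$k = m$, since one of~$\pm m$ is an endpoint and~$B \cup \{a,b\}$ contains no two opposite elements. Otherwise~$k < m$, and one of~$\pm k$ is in~$A$ while the other is in~$B$. If~$-k \in A$ and~$k \in B$, then
\[
\ell_{-k} = \max(\ell_{-k-1}, -t_k) \ge \max(-r_{k+1}, -t_k) = -r_k.
\]
If~$k \in A$ and~$-k \in B$, then likewise~$r_k = \max(r_{k+1}, t_k) \ge \max(-\ell_{-k-1}, t_k) = -\ell_{-k}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:B} and Corollary~\ref{coro:B}}
\label{subsec:proofB}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
If~$t \in \shard(\beta)$, then~$\varnothing$ and~$\{a,b\}$ are optimal as in type~$A$. Since~$e_a - e_b$ is still nonzero in~$\R^n$, we get~$t \in \walls(\SP(\beta))$.

Conversely, let~$t \in \walls(\SP(\beta))$. Then two distinct matchings are optimal. Take~$i$, $j$ and~$c$ from Lemma~\ref{lem:tie}, and set~$\alpha' := \alpha[i,j] = (i,j,A',B')$ and~$\beta' := \{-\alpha', \alpha'\}$. As~$t \in \shard(\alpha')$ and~$\alpha'$ forces~$\alpha$, it remains to see that~$\beta'$ is a $B$-arc in one of the situations of Definition~\ref{def:forcingB}.

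If~$i$ and~$j$ have the same sign, then~$\beta'$ is separated and we are done. Otherwise~$i < 0 < j$, so~$\beta$ is not separated, and Lemma~\ref{lem:tie}\,(ii) gives~$\ell_{-1} = r_1 = c$. By Lemma~\ref{lem:origin}, we have~$c \ge 0$.
\begin{itemize}
\item If~$c = 0$, then~$t$ is negative on~$A'$ and positive on~$B'$, while~$t_{-i} = t_{-j} = 0$. Hence neither~$-i$ nor~$-j$ lies in~$]i,j[$, which means that~$i = -j$. The signs of~$t$ then give~$A' = -B'$, so~$\beta'$ is singular.
\item If~$c > 0$, then~$\beta$ is overlapped by Lemma~\ref{lem:origin}. Moreover, $t$ is positive on~$B' \cup \{i,j\}$, so this set contains no two opposite elements. Hence~$\beta'$ is overlapped with upper arc~$\alpha'$.
\end{itemize}
In both cases, $\beta'$ forces~$\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:B}]
Since~$\Barcs_\equiv$ is an ideal, (F1) and Proposition~\ref{prop:B} show that the walls of the normal fan of the sum have union~$\bigcup_{\beta \in \Barcs_\equiv} \shard(\beta)$. We conclude by Theorem~\ref{thm:fanB} and~(F2).
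\end{proof}

\section*{Concluding remarks}

\para{Vertices}
The thresholds also give coordinates, by one formula for both types. If the~$t_k$ for~$k \in X$ are distinct, then there is no tie, and by Lemma~\ref{lem:thresholds} the optimal matching is odd at~$k$ exactly when~$\ell_k > r_{k^+}$. The vertex of the shard polytope in direction~$t$ is therefore
\[
\sum_{k \in [a,b[ \, : \; \ell_k > r_{k^+}} (e_k - e_{k^+}).
\]
Weighted sums of these vectors are the vertices of the polytopes of Corollaries~\ref{coro:A} and~\ref{coro:B}. In type~$A$, this can be compared with the vertex description in the appendix of~\cite{PPR23}.

\para{Minkowski sums of associahedra}
If the arcs~$\alpha_1, \dots, \alpha_p$ generate~$\arcs_\equiv$, then~$\arcs_\equiv$ is the union of the ideals generated by each~$\alpha_i$, whose quotient fans are Cambrian fans. By Theorem~\ref{thm:fanA}, (F1) and~(F2), the fan~$\Fan_\equiv$ is their common refinement, and is the normal fan of the Minkowski sum of any polytopes realizing them. Corollary~\ref{coro:A} provides such polytopes. Taking the associahedra of C.~Hohlweg and C.~Lange~\cite{HL07} gives~\cite[Thm.~1]{PPR23}, by the same argument as there.

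\end{document}
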